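# Amplitude equations with jumps for stochastic gradient descent at the edge of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the slow dynamics of stochastic gradient descent (SGD) near a manifold of minimizers, with the learning rate and the batch size held fixed. This gives a stochastic counterpart of the central flow, whose construction was posed as an open question by Cohen, Damian, Talwalkar, Kolter and Lee.

Under a self-stabilization hypothesis, the iterates follow a gradient flow until the $\alpha$-th moment of the linearization loses stability, where $\alpha=1$ for plain SGD. At this edge they are thrown back by random jumps, and the small jumps have the tail of an $\alpha/2$-stable subordinator. In particular, the limit is not deterministic.

Every limit point solves an amplitude equation with these jumps. When the manifold is a curve, the limit is unique and is the overshoot process of a subordinator.

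## 1. Introduction

Close to a change of stability, a system with many degrees of freedom can often be replaced by an amplitude equation for a few slow variables. The training of neural networks offers a prominent instance. Gradient descent with learning rate $\eta$ typically drives the largest Hessian eigenvalue to the threshold $2/\eta$ and then stays near it [1]. Damian, Nichani and Lee [2] traced this to a cubic feedback by which oscillations reduce the curvature.

Cohen et al. [3] proposed that the averaged iterates follow a *central flow*, which is the gradient flow constrained to the stable region. Berthier [4] obtained this flow as a formal limit for losses $g+\varepsilon h$, where $g$ has a manifold of minimizers. See [5, 6] for related models. These works concern full batches, and [3, Section 2] asks for an analogue in stochastic optimization.

For SGD, slow motion along a manifold of minimizers is understood when the learning rate tends to zero [7, 8], but no edge of stability remains in that limit. At fixed learning rate, the stability of a given minimizer has been studied through moments [9, 10] and through the Lyapunov exponent [11]. For quadratic losses, Kesten's theory [12] yields heavy-tailed iterates [13, 14]. Loss spikes that reduce the curvature were observed in [15, 16], and their probability in a shallow network model was estimated in [17]. To our knowledge, none of these works determines the slow dynamics at the edge.

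We consider the regime of [4] with random batches:
$$
\theta_{n+1}=\theta_n-\eta\nabla g_{b_{n+1}}(\theta_n)-\varepsilon\eta\nabla h(\theta_n)+\varepsilon^{1/\alpha}\xi_{b_{n+1}}(\theta_n). \tag{1.1}
$$
Here $\eta>0$ and $\alpha\in[1,2)$ are fixed. The batches $b_n$ are independent and identically distributed, all $\nabla g_b$ vanish on a manifold $M\subset\mathbb R^d$, and $\xi_b$ is centred. Plain SGD for the losses $g_b+\varepsilon h_b$ is the case $\alpha=1$, $h=\mathbb Eh_b$, $\xi_b=-\eta\nabla(h_b-h)$. Larger $\alpha$ describes a stronger additive noise, such as label noise. We study (1.1) on the time-scale $n\sim1/\varepsilon$.

The following heuristic locates the edge. At a frozen point of $M$, the distance to $M$ has size $\varepsilon^{1/\alpha}$ and a power tail with some index $s$. A burst of order one then has probability about $\varepsilon^{s/\alpha}$ per step, so bursts become visible when $s=\alpha$. This lies strictly between the mean-square threshold $s=2$ and the Lyapunov threshold $s=0$.

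Our method comes from the work of Yuan and Blömker [18] on amplitude equations driven by stable noise. Large jumps prevent the fast modes from being uniformly small, so they bound these modes in $L^p$ in time, up to a stopping time. We use the same idea, although here the system produces the jumps itself. The fast modes act quadratically on the slow ones, and a time-summed bound with $p<2$ shows that this action consists of jumps only. A ratio limit theorem then identifies the law of the jumps.

Two limitations should be stated at the outset. Self-stabilization is a hypothesis, which we verify in examples. If $\dim M\ge2$, we prove that all limit points solve the amplitude equation, but we do not prove that its solution is unique.

Section 2 contains the hypotheses and the linear tools. Section 3 states and proves the main result. Section 4 treats two examples, and Section 5 lists open questions.

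## 2. Assumptions and analysis tools

Put $\sigma=\varepsilon^{1/\alpha}$, so that $\sigma^2\ll\varepsilon\le\sigma$. Write (1.1) as $\theta_{n+1}=F^\varepsilon_{b_{n+1}}\theta_n$, with transition operator $P^\varepsilon$. For $\varepsilon=0$ we write $F_b$ and $P$, and speak of the *free chain*. Constants $c,C$ do not depend on $\varepsilon$. All maps need only be defined near the compact set $\mathcal K$ of (A3).

**(A1).** (Interpolation) The batch takes finitely many values, each with positive probability, and the $g_b$ are smooth. There is a smooth map $x:\mathbb R^d\to\mathbb R^k$, of full rank on $M=\{x=0\}$, such that every $\nabla g_b$ vanishes on $M$.

**(A2).** (Perturbation) The function $h$ and the vector fields $\xi_b$ are smooth, and $\mathbb E\xi_b=0$.

Let $\pi$ be a smooth map that agrees with the nearest-point projection onto $M$ near $M\cap\mathcal K$. We call $w=\pi(\theta)$ the slow variable and $x=x(\theta)$ the fast variable. Near $M\cap\mathcal K$ they form coordinates. On $M$, the Hessian of $g_b$ vanishes on tangent vectors and has normal range. Hence, on $\mathcal K$,
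$$
|\pi(F_b\theta)-w|\le C|x|^2,\qquad |\theta-w|+|F_b\theta-\theta|+|x(F_b\theta)|\le C|x|. \tag{2.1}
$$
Let $A_b(w)$ be the normal part of $I-\eta\nabla^2g_b(w)$, written in the coordinate $x$, and let $c_b=Dx\,(\xi_b-\mathbf 1_{\{\alpha=1\}}\eta\nabla h)$. As $\theta\to w_1\in M$ and $\varepsilon\to0$,
$$
x(F_b\theta)=A_b(w)x+O(|x|^2),\qquad x(F_b^\varepsilon\theta)=A_b(w_1)x+\sigma c_b(w_1)+o(|x|+\sigma). \tag{2.2}
$$
With $A^{(n)}=A_{b_n}(w)\cdots A_{b_1}(w)$, define the moment exponent
$$
\Lambda_w(s)=\lim_n\tfrac1n\log\mathbb E\|A^{(n)}\|^s=\inf_n\tfrac1n\log\mathbb E\|A^{(n)}\|^s,\qquad s>0 .
$$
It is convex in $s$ and upper semicontinuous in $(w,s)$.

**(A3).** (Self-stabilization) There are a compact set $\mathcal K$, a smooth function $S$ and constants $c_0,\delta_*>0$ with the following properties. If $\theta\in\mathcal K$ and $S(\theta)\le\delta_*$, then for all $b$ and all small $\varepsilon\ge0$,
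$$
F_b^\varepsilon\theta\in\mathcal K,\qquad S(F_b\theta)\le S(\theta),\qquad PS(\theta)\le S(\theta)-c_0|x|^2. \tag{2.3}
$$
On $M\cap\mathcal K$, the functions $S(w)$ and $\Lambda_w(\alpha)$ have the same sign, and their common zeros lie in the interior of $\mathcal K$.

Thus $S$ measures sharpness, and oscillations reduce it. The *stable region* and the *edge* are
$$
D=\{w\in M\cap\mathcal K:\Lambda_w(\alpha)\le0\},\qquad \Gamma=\{w\in M\cap\mathcal K:\Lambda_w(\alpha)=0\}.
$$
The *orbit* of a vector is the set of its images under all nonempty products of the $A_b(w)$. A product is *proximal* if it has a simple real eigenvalue $\mu\ne0$ whose modulus exceeds that of all others.

**(A4).** (Non-degenerate Hessians) For $w\in\Gamma$, the orbit of every nonzero vector spans $\mathbb R^k$. Moreover, the dominant eigenvalues of proximal products generate a dense subgroup of $\mathbb R\setminus\{0\}$.

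**(A5).** (Excitation) For $w\in\Gamma$, the maps $x\mapsto A_b(w)x+c_b(w)$ have no common fixed point.

The eigenfunctions in the next lemma are standard [12, 19]. Their use as Lyapunov functions follows Baxendale and Stroock [20].

**Lemma 2.1.** *If all nonzero orbits span $\mathbb R^k$ at $w$, then for each $s>0$ there is an even, continuous, $s$-homogeneous function $e_s\asymp|x|^s$ with*
$$\mathbb Ee_s(A_bx)=\exp(\Lambda_w(s))\,e_s(x).$$
*It is locally Lipschitz if $s\ge1$. Moreover, $\Lambda_w(1/2)<0$ on $D$.*

*Proof.* Transport a probability measure on the unit sphere by $z\mapsto A_b^Tz/|A_b^Tz|$ with weight $|A_b^Tz|^s$, average over $b$, and normalize. The spanning property bounds the total weight from below. By the Schauder–Tychonoff theorem, this map has a fixed point $\nu$.

Then $e_s(x)=\int|\langle x,z\rangle|^s\nu(dz)$ is an eigenfunction. Its zero set is a proper invariant subspace, hence $\{0\}$. So $e_s\asymp|x|^s$, which identifies the eigenvalue.

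Put $t=1/(2\alpha)$. Jensen's inequality gives $\Lambda_w(1/2)\le t\Lambda_w(\alpha)$. It remains to exclude $\Lambda_w(1/2)=0$ for $w\in\Gamma$. In that case let $x$ minimize $e_\alpha^t/e_{1/2}$, with value $c$. Then
$$
e_\alpha(x)^t\ge\mathbb Ee_\alpha(A_bx)^t\ge c\,\mathbb Ee_{1/2}(A_bx)=e_\alpha(x)^t .
$$
Equality shows that $e_\alpha(A_bx)=e_\alpha(x)$ and that $A_bx$ is again a minimizer. So $e_\alpha$ is constant on the orbit of $x$. Since this orbit spans, every proximal product has $|\mu|=1$, contrary to (A4). ∎

The next proof is the classical Choquet–Deny argument.

**Lemma 2.2.** *Let $w\in\Gamma$, $u(0)=0$ and $u(x)=\mathbb Eu(A_bx)$. Suppose that $H=u/e_\alpha$ is bounded and uniformly continuous for the relative distance $|x-x'|/|x|$. Then $H$ is constant.*

*Proof.* The value $H(x)$ is an average, with positive weights, of the values $H(A_bx)$ with $A_bx\neq0$. So an attained supremum propagates to the nonzero points of the orbit. Let $B$ be proximal, with dominant eigenvalue $\mu$. By (A4), every nonzero orbit contains some $x'$ with $B^nx'=\mu^n(z+o(1))$, where $z\ne0$ is a dominant eigenvector.

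The function $K(x)=H(\mu x)-H(x)$ has the same averaging property. Suppose that $a=\sup K>0$. After replacing $H$ by a locally uniform limit of its dilates, we may assume that $a$ is attained. Then $K(B^nx')=a$ for all $n$, and so $K(\mu^nz)\to a$. This makes $H(\mu^nz)$ unbounded, a contradiction. The same argument for $-H$ gives $K=0$.

By (A4), $H$ is therefore constant on punctured lines. It attains its maximum and its minimum, and by propagation both equal $H(z)$. ∎

For $w\in\Gamma$, assumptions (A4) and (A5) imply
$$
A_bx+tc_b=x\ \text{ for all } b\quad\Longrightarrow\quad (x,t)=0. \tag{2.4}
$$
Indeed, a nonzero solution with $t=0$ would force $k=1$ and $A_b\equiv1$.

Condition (2.4), the spanning property and the inequality $\Lambda_w(1/2)<0$ are all open in $w$. We fix a small $\delta_0>0$ and replace $\mathcal K$ by $\mathcal K\cap\{S\le2\delta_0\}$. Then $\Lambda_w(1/2)<0$ on $M\cap\mathcal K$, and the other two conditions hold there wherever $S\ge0$. Also $F_b\mathcal K\subset\mathcal K$, and $F_b^\varepsilon$ maps $\mathcal K\cap\{S\le\delta_0\}$ into $\mathcal K$. By convexity, $\Lambda_w(s)>0$ whenever $S(w)\ge0$ and $s>\alpha$.

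**Lemma 2.3.** *Let $w_1\in M\cap\mathcal K$ and $0<s\le2$. In each case below there are a function $V$ and a cut-off $\chi$, equal to one near $w_1$ and with arbitrarily small support, such that the stated bounds hold for small $\varepsilon\ge0$. We write $\Phi=\chi^2V$.*

*(a) If $\Lambda_{w_1}(s)<0$, then $V\asymp|x|^s$, we have $PV-V\le-c|x|^s$ near $w_1$, and on $\mathcal K$*
$$
P^\varepsilon\Phi-\Phi\le-c\chi^2|x|^s+C\sigma^s+C|x|^{s+4}. \tag{2.5}
$$

*(b) If $S(w_1)\ge0$ and $\Lambda_{w_1}(s)>0$, then $0\le V\le C(|x|+\sigma)^s$, and on $\mathcal K$*
$$
P^\varepsilon\Phi-\Phi\ge c\chi^2(|x|+\sigma)^s-C(|x|^2+\sigma^2). \tag{2.6}
$$

*Proof.* Freeze $A_b$ and $c_b$ at $w_1$. In case (a), choose $N$ with $\mathbb E\|A^{(N)}\|^s\le\frac12$ and put $V=\sum_{n<N}\mathbb E|A^{(n)}x|^s$. Then $\mathbb EV(A_bx)-V(x)\le-\frac12|x|^s$.

In case (b), let $Q$ be the transition operator of $x\mapsto x_b:=A_bx+\sigma c_b$. Apply the same $N$ further steps to $x$ and to $x_b$. The results differ by $A^{(N)}(x_b-x)$. By (2.4) and homogeneity,
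$$
Q^Ne_s+Q^{N+1}e_s\ge c\exp(N\Lambda_{w_1}(s))\,\mathbb Ee_s(x_b-x)\ge c\exp(N\Lambda_{w_1}(s))(|x|+\sigma)^s .
$$
For large $N$, the function $V=\sum_{n<N}Q^ne_s+\sum_{n\le N}Q^ne_s$ thus satisfies $QV-V\ge(|x|+\sigma)^s$.

Both functions $V$ are continuous and $s$-homogeneous in $(x,\sigma)$. By (2.2), near $w_1$ we obtain $P^\varepsilon V-V\le-c|x|^s+C\sigma^s$ in case (a), and $P^\varepsilon V-V\ge c(|x|+\sigma)^s$ in case (b).

Take $\chi=\chi_1(w)\chi_2(x)$ with $\chi_2=1$ near zero. By (2.1), one step changes $\chi$ by $O(|x|^2+\sigma)$. For any $\delta>0$ it therefore changes $\chi^2$ by at most $\delta\chi^2+C_\delta(|x|^4+\sigma^2)$. Multiplying by $V(F_b^\varepsilon\theta)\le C(|x|+\sigma)^s$ and taking $\delta$ small gives (2.5) and (2.6). ∎

## 3. Framework and main result

Write $w_n=\pi(\theta_n)$ and $x_n=x(\theta_n)$. Put $v=-\eta\,D\pi\,\nabla h$, which on $M$ is $-\eta$ times the tangential gradient of $h$. For $\psi\in C^2$, Taylor's formula gives
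$$
\psi(\theta_{n+1})=\psi(F_{b_{n+1}}\theta_n)-\varepsilon\eta\,(\nabla\psi\cdot\nabla h)(\theta_n)+\sigma(\nabla\psi\cdot\xi_{b_{n+1}})(\theta_n)+O(\sigma|x_n|+\sigma^2). \tag{3.1}
$$
For $\psi=\varphi\circ\pi$, the second term equals $\varepsilon\,v\cdot\nabla\varphi(w_n)$ up to the same error.

The symbols $\mathbb E_\theta$ and $\mathbb P_\theta$ always refer to the free chain. Set
$$
Gf=\sum_{n\ge0}P^nf,\qquad U=\sum_{n\ge0}|x_n|^2,\qquad m(\theta)=\mathbb E_\theta U .
$$
By (2.3), $m$ is bounded on $\mathcal K$. By (2.1), the free chain converges to a point $\theta_\infty\in M$ with $|\theta_\infty-\pi(\theta)|\le CU$.

For $w\in\Gamma$ we define the *burst measure* as the vague limit, on $\mathbb R^d\setminus\{w\}$,
$$
\mathbf n_w=\lim_{\theta\to w,\ \theta\notin M}\frac{\mathbb P_\theta(\theta_\infty\in\cdot\,)}{m(\theta)},\qquad\text{and put}\qquad \mathcal J\varphi(w)=\int(\varphi(w')-\varphi(w))\,\mathbf n_w(dw'). \tag{3.2}
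$$
The amplitude equation on the slow time $T=\varepsilon n$ is
$$
dW_T=v(W_T)\,dT+\int(w'-W_{T-})\,\mathcal N(dT,dw'), \tag{3.3}
$$
where $\mathcal N$ has compensator $\mathbf n_{W_{T-}}(dw')\,d\ell_T$ and $\ell$ is a local time on the edge.

**Definition 3.1.** A *solution* of (3.3) is an adapted càdlàg process $W$ in $D$, together with an adapted, continuous, nondecreasing, integrable process $\ell$, such that $\ell_0=0$, $\int\mathbf 1_{\{W\notin\Gamma\}}d\ell=0$, and
$$
\varphi(W_T)-\int_0^Tv\cdot\nabla\varphi(W_t)\,dt-\int_0^T\mathcal J\varphi(W_t)\,d\ell_t
$$
is a martingale for every $\varphi\in C^2$.

**Theorem 3.1.** *Assume (A1)–(A5), and let $\theta_0\to W_0\in D$ as $\varepsilon\to0$.*

*(i) For each $w\in\Gamma$, the limit $\mathbf n_w$ exists and is carried by $D$. There is $c_w>0$ such that*
$$\mathbf n_w(S<-t)\sim c_w\,t^{-\alpha/2}\qquad\text{as } t\downarrow0 .$$

*(ii) For $1\le q<\infty$, the processes $T\mapsto\theta_{\lfloor T/\varepsilon\rfloor}$ are tight in $L^q_{\rm loc}([0,\infty))$ as $\varepsilon\to0$. Every limit point is a solution of (3.3) starting from $W_0$.*

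*(iii) Suppose that $v\cdot\nabla S>0$ on $\Gamma$. Then every solution spends zero Lebesgue time on $\Gamma$. If the flow of $v$ from $W_0$ first reaches $\Gamma$ at time $T_1<\infty$, then $W$ equals this flow on $[0,T_1]$, jumps infinitely often in every interval $(T_1,T_1+t)$, and is not deterministic.*

*(iv) Suppose in addition that $D$ is an arc with endpoint $w_*$, that $\Gamma=\{w_*\}$, and that $v\neq0$ on $D$. Then the whole family converges in law. Let $\mathsf t(w)$ be the time the flow needs to go from $w$ to $w_*$, and let $Y$ be the driftless subordinator whose Lévy measure is the image of $\mathbf n_{w_*}$ under $\mathsf t$. Then*
$$
\mathsf t(W_T)=T_1+Y_{\ell_T}-T,\qquad \ell_T=\inf\{l\ge0:T_1+Y_l\ge T\}. \tag{3.4}
$$
*The set $\{T:W_T=w_*\}$ has Hausdorff dimension $\alpha/2$ almost surely.*

The proof is given at the end of this section. We begin with the fast variable.

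**Definition 3.2.** Let $\tau^*=\inf\{n:S(\theta_n)>\delta_0\}$ and $N_T=\lfloor T/\varepsilon\rfloor\wedge\tau^*$. For the free chain, let $\kappa_\rho=\inf\{n:\sum_{i\le n}|x_i|^2\ge\rho^2\}$.

**Lemma 3.1.** *There is $p\in(\alpha,2)$ such that, uniformly in $\theta_0\in\mathcal K$,*
$$
\mathbb E\sum_{n<N_T}|x_n|^p\le C(1+T). \tag{3.5}
$$
*For $\theta$ near $\Gamma$ and $|x|\le\rho$, the free chain satisfies*
$$
\rho^2\,\mathbb P_\theta(\kappa_\rho<\infty)\le\mathbb E_\theta\sum_{n\le\kappa_\rho}|x_n|^2\le C\rho^{2-p}m(\theta). \tag{3.6}
$$

*Proof.* By (2.3), (3.1) and Young's inequality, $P^\varepsilon S-S\le-\frac{c_0}2|x|^2+C\varepsilon$. Summation gives (3.5) with $2$ in place of $p$.

At each point of $M\cap\mathcal K$ with $S<0$, apply Lemma 2.3(a) with some $s\in(\alpha,2)$ close to $\alpha$ and with $\chi$ vanishing near $\Gamma$. At each remaining point, apply Lemma 2.3(b) with any $s\in(\alpha,2)$. Take a finite subcover, and let $p$ be the largest exponent used. Then
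$$|x|^p\le C\sum_i\chi_i^2|x|^{s_i}+C|x|^2\quad\text{on }\mathcal K .$$
Summing (2.5) and (2.6) along the chain proves (3.5), because the $\Phi_i$ are bounded and $\sigma^{s_i}\le\varepsilon$.

For the free chain started near $\Gamma$, we have $\Phi_i(\theta)=0$ in case (a) and $\mathbb E_\theta\Phi_i(\theta_n)\to0$ in case (b). The same summation thus gives $G|x|^p\le Cm$. Since $|x_n|\le C\rho$ for $n\le\kappa_\rho$, (3.6) follows. ∎

Let $Z^\psi_N$ be the sum over $n<N$ of the last two terms in (3.1). Doob's inequality, the Cauchy–Schwarz inequality and (3.5) give
$$
\mathbb E\max_{N\le N_T}|Z_N^\psi|\le C_{T,\psi}\,\sigma\varepsilon^{-1/2}\longrightarrow0. \tag{3.7}
$$

**Lemma 3.2.** *If $\theta_0\to W_0\in D$, then $\mathbb P(\max_{n\le T/\varepsilon}S(\theta_n)\ge2\delta)\to0$ for all $T,\delta>0$.*

*Proof.* We may assume $2\delta<\delta_0$. Let $L$ count the times $n<N_T$ with $S(\theta_n)\ge\delta$. At each point of $M\cap\mathcal K\cap\{S\ge\delta\}$, Lemma 2.3(b) applies with some $s<\alpha$. Summing (2.6) gives
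$$\mathbb E\sum_{n<N_T}\chi^2(\theta_n)\le C_T\sigma^{-s}=o(1/\varepsilon).$$
Outside finitely many of these neighbourhoods, $|x|$ is bounded below on $\mathcal K\cap\{S\ge\delta\}$, and (3.5) applies. Hence $\varepsilon\,\mathbb EL\to0$.

Suppose that $S$ reaches $2\delta$. Sum (3.1) from the last earlier time at which $S<\delta$. Since $S\circ F_b\le S$, we obtain $\delta\le C\varepsilon(L+1)+2\max_{N\le N_T}|Z^S_N|$. The probability of this tends to zero. ∎

The next four lemmas concern the free chain. Let $\mathcal C$ be the space of continuous functions $f$ on $\mathcal K$ with $|f|\le C|x|^2$. For $\varphi\in C^1$, the function $f_\varphi=P(\varphi\circ\pi)-\varphi\circ\pi$ belongs to $\mathcal C$, and
$$u_\varphi(\theta):=Gf_\varphi(\theta)=\mathbb E_\theta\varphi(\theta_\infty)-\varphi(\pi\theta).$$

**Lemma 3.3.** *On $\mathcal K$ we have $m(\theta)+\mathbb E_\theta U^{1/4}\le C|x|^{1/2}$. For $f\in\mathcal C$, the function $Gf$ is continuous. The functions $m$ and $u_\varphi$, for $\|\varphi\|_{C^1}\le1$, have a common modulus of continuity $\omega$.*

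*Proof.* It suffices to prove the bound near a point $w_1\in M\cap\mathcal K$. Use Lemma 2.3(a) with $s=1/2$. For small fixed $\rho$, the chain stays near $w_1$ before $\kappa_\rho$, by (2.1). Hence $\mathbb E_\theta\sum_{n\le\kappa_\rho}|x_n|^{1/2}\le C|x|^{1/2}$.

Since $(\sum|x_n|^2)^{1/4}\le\sum|x_n|^{1/2}$, also $\mathbb P_\theta(\kappa_\rho<\infty)\le C|x|^{1/2}$. The bound follows from the Markov property at $\kappa_\rho$ and the boundedness of $m$.

The sequence $P^Nm$ decreases, so Jensen's inequality gives
$$P^Nm\le\frac CN\sum_{n<N}\mathbb E_\theta|x_n|^{1/2}\le CN^{-1/4}.$$
Thus the series for $Gf$ converges uniformly. For the listed functions, its partial sums of any fixed length are equi-Lipschitz. ∎

**Lemma 3.4.** *Let $w_*\in\Gamma$, and let $e=e_\alpha$ be the eigenfunction at $w_*$. Suppose that $u$ is continuous near $w_*$, with $|u|\le C|x|^{1/2}$ and $|Pu-u|\le C|x|^2$. Then there is a number $a(u)$ such that, for each $\delta>0$,*
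$$
|u(\theta)-a(u)e(x)|\le\delta|x|^\alpha+C_\delta(|x|^2+|w-w_*|) \tag{3.8}
$$
*near $w_*$. Moreover, $a(m)>0$.*

*Proof.* Use a chart on $M$ in which $w_*=0$, and write $\theta=(w,x)$ and $A_b=A_b(w_*)$.

*Step 1: exit estimates.* For small $r$, let $\tau$ be the exit time from $\Omega_r=\{|w|^2<|x|<r\}$. Fix $s$ with $\alpha<s<\min(2,\alpha+\frac12)$. On $\Omega_r$ we have $x(F_b\theta)=A_bx+O(|x|^{3/2})$, and so
$$
|Pe-e|\le C|x|^{\alpha+1/2},\qquad Pe_s-e_s\ge c|x|^s .
$$
For small fixed $c_1$, the function $V=e-c_1r^{\alpha-s}e_s$ is comparable to $|x|^\alpha$ on $\Omega_r$ and on its images under the $F_b$. It satisfies $PV-V\le-cr^{\alpha-s}|x|^s$ on $\Omega_r$. Hence, for stopping times $\tau'\le\tau$ and $q\ge s$,
$$
\mathbb E_\theta|x_{\tau'}|^\alpha\le C|x|^\alpha,\qquad \mathbb E_\theta\sum_{n<\tau}|x_n|^q\le Cr^{q-\alpha}|x|^\alpha . \tag{3.9}
$$
On $\{\tau=\infty\}$ the chain converges to $0$, and we set $\theta_\tau=0$. Taking $q=2$ and $q=\alpha+\frac12$ gives
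$$
\mathbb E_\theta|w_{\tau'}-w|+|\mathbb E_\theta u(\theta_{\tau'})-u(\theta)|\le Cr^{2-\alpha}|x|^\alpha,\qquad |\mathbb E_\theta e(x_{\tau'})-e(x)|\le Cr^{1/2}|x|^\alpha . \tag{3.10}
$$
The exit is either a *top exit*, with $|x_\tau|\ge r$, or a *side exit*, with $|x_\tau|\le|w_\tau|^2$. At a side exit, $|u(\theta_\tau)|+e(x_\tau)\le C|w_\tau|$. Using one fixed $r$, we conclude that near $0$
$$
|u(\theta)|\le C(|x|^\alpha+|w|). \tag{3.11}
$$
For $\theta=(0,x)$ and small fixed $r$, we also get
$$
\tfrac12e(x)\le\mathbb E_\theta e(x_\tau)\le C_r\,\mathbb E_\theta(|x_\tau|^2+|w_\tau|)\le C_r\,m(\theta). \tag{3.12}
$$

*Step 2: comparison of two trajectories.* We claim that near $0$, for every $\delta>0$,
$$
|u(\theta)-u(\theta')|\le\delta(|x|^\alpha+|x'|^\alpha)+C(|w|+|w'|)+C_\delta|\theta-\theta'|^\alpha . \tag{3.13}
$$
Run both chains with the same batches, and put
$$
I_n=\sum_{i<n}(|x_i|^{1/2}+|x_i'|^{1/2}),\quad X_n=|x_n|^\alpha+|x_n'|^\alpha,\quad \Delta_n=|w_n-w_n'|^\alpha+e(x_n-x_n').
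$$
Note that $\Delta_n\asymp|\theta_n-\theta_n'|^\alpha$. Let $\tau'$ be the first time at which either chain is outside $\Omega_r$ or $I_n>1$.

The Jacobian of $F_b$ is $\operatorname{diag}(I,A_b)+O(|\theta|)$. Therefore, for $n<\tau'$,
$$\mathbb E[\Delta_{n+1}\mid b_1,\dots,b_n]\le\big(1+C(I_{n+1}-I_n)\big)\Delta_n .$$
So $\Delta_n\exp(-CI_n)$ is a supermartingale up to $\tau'$. As $I_{\tau'}\le2$, we get $\mathbb E\Delta_{\tau'}\le C\Delta_0$. We now bound $|u(\theta_{\tau'})-u(\theta'_{\tau'})|$ in three cases.

- If either chain makes a top exit, uniform continuity gives the bound $r^{\alpha+1}+C_r\Delta_{\tau'}\le rX_{\tau'}+C_r\Delta_{\tau'}$.
- If either chain makes a side exit, (3.11) gives the bound $C(|w_{\tau'}|+|w'_{\tau'}|+\Delta_{\tau'})$.
- If $I_{\tau'}>1$, (3.11) gives the bound $C(|w_{\tau'}|+|w'_{\tau'}|+I_{\tau'}X_{\tau'})$.

By the Markov property and (3.9),
$$
\mathbb E\,I_{\tau'}X_{\tau'}\le C\,\mathbb E\sum_{n<\tau'}(I_{n+1}-I_n)X_n\le Cr^{1/2}X_0 .
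$$
Together with (3.9) and (3.10), this proves (3.13) once $r$ is small.

*Step 3: the limit.* By (3.11) and (3.13), the functions $x\mapsto r^{-\alpha}u(0,rx)$ are locally bounded and equicontinuous as $r\to0$. Since $F_b(0,rx)=(0,rA_bx)+O(r^2)$ and $\alpha<2$, (3.13) shows that every limit satisfies the hypotheses of Lemma 2.2. Hence there are bounded numbers $a_r$ with
$$\sup_{|x|\le Cr}|u(0,x)-a_re(x)|=o(r^\alpha).$$
Let $\theta\in\Omega_r$. At a top exit, compare $\theta_\tau$ with $(0,x_\tau)$ by (3.13). For either type of exit we find
$$|u(\theta_\tau)-a_re(x_\tau)|\le(2\delta+o(1))|x_\tau|^\alpha+C_\delta|w_\tau| .$$
Take expectations and use (3.9) and (3.10). If $r$ is small in terms of $\delta$, then
$$
|u(\theta)-a_re(x)|\le C\delta|x|^\alpha+C_\delta|w|\qquad\text{on }\Omega_r .
$$
Setting $w=0$ shows that $a(u)=\lim_{x\to0}u(0,x)/e(x)$ exists and lies within $C\delta$ of $a_r$. This proves (3.8) on $\Omega_r$. Off $\Omega_r$, the last term of (3.8) dominates. Finally, (3.12) gives $a(m)>0$. ∎

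**Lemma 3.5.** *For $f\in\mathcal C$, the ratio $Gf/m$ extends continuously from $\mathcal K\setminus M$ to $\Gamma$. The limit $\mathbf n_w$ exists, is carried by $D$, and satisfies $\int|w'-w|\,\mathbf n_w(dw')\le C$. The extension of $u_\varphi/m$ is $\mathcal J\varphi$.*

*Proof.* Fix $w_*\in\Gamma$. After subtracting a multiple of $|x|^2$ from $f$, we may assume that $a(Gf)=0$. Let $|\theta-w_*|\le\rho^2$, and write $\kappa=\kappa_\rho$.

If $\kappa<\infty$, then $|x_\kappa|^2+|w_\kappa-w_*|\le C\rho^2$. Applying (3.8) to $Gf$ and to $m$ gives $|Gf(\theta_\kappa)|\le C\delta\,m(\theta_\kappa)+C_\delta\rho^2$. Also $\mathbb E_\theta[m(\theta_\kappa);\kappa<\infty]\le m(\theta)$. The Markov property and (3.6) now yield
$$
|Gf(\theta)|\le(C\delta+C_\delta\rho^{2-p})\,m(\theta).
$$
So the ratio has a limit at every point of $\Gamma$, and such limits are automatically continuous along $\Gamma$.

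Taking $f=f_\varphi$ with $\varphi$ vanishing near $w_*$ proves that $\mathbf n_{w_*}$ exists. It is carried by $D$ because $S(\theta_\infty)\le S(\theta)$. The first-moment bound follows from $J:=|\theta_\infty-\pi\theta|\le CU$.

Finally, distinguishing whether $\kappa_\rho$ is finite, (3.6) gives
$$
\mathbb E_\theta[J;J\le\delta]\le C(\rho^{2-p}+\delta\rho^{-2})\,m(\theta).
$$
Let $\theta\to w_*$, then $\delta\to0$, then $\rho\to0$. Vanishing displacements thus contribute nothing to the limit of $u_\varphi/m$, which therefore equals $\mathcal J\varphi(w_*)$. ∎

**Lemma 3.6.** *Let $\Psi_w(\lambda)=\int(1-\exp(\lambda S))\,d\mathbf n_w$. For each $w\in\Gamma$, the ratio $\Psi_w(\lambda)/\lambda^{\alpha/2}$ has a finite positive limit as $\lambda\to\infty$. Moreover, $\min_{w\in\Gamma}\Psi_w(\lambda)\to\infty$.*

*Proof.* We keep the notation of Lemma 3.4. Near $w_*$, the function $S-S\circ F_b$ is nonnegative and vanishes on $M$. So it equals $q_b(x)+o(|x|^2)$ as $\theta\to0$, where the $q_b$ are nonnegative quadratic forms with $\mathbb Eq_b\ge c_0|x|^2$.

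In particular, the linear part of $S(0,\cdot)$ is invariant under every $A_b$, and so it vanishes by (A4). Thus $S(0,x)=O(|x|^2)=o(m(0,x))$, and
$$
\Psi_{w_*}(\lambda)=\lim_{x\to0}\frac{u_\lambda(0,x)}{m(0,x)},\qquad u_\lambda(\theta):=\mathbb E_\theta\big[1-\exp\big(-\lambda(S(\theta)-S(\theta_\infty))\big)\big].
$$
For $\theta$ near $0$ we have $S(\theta)-S(\theta_\infty)\le CU$, since the chain stays near $0$ when $U$ is small. Lemma 3.3 then gives
$$
u_\lambda(\theta)\le C(\sqrt\lambda\,|x|)^{1/2}. \tag{3.14}
$$

Define $\bar u(y)=\mathbb E\big[1-\exp\big(-\sum_nq_{b_{n+1}}(A^{(n)}y)\big)\big]$. The moments $\mathbb E\|A^{(n)}\|^{1/2}$ decay exponentially, so $\bar u$ is continuous and $\bar u\le C|y|^{1/2}$. Truncating after finitely many steps and using (3.14) for the remainder shows that
$$u_\lambda(w,y/\sqrt\lambda)\to\bar u(y)\qquad\text{as }\lambda\to\infty,\ w\to0,$$
locally uniformly in $y$.

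Also $0\le\bar u(y)-\mathbb E\bar u(A_by)\le C|y|^2$. The proof of Lemma 3.4 applies to the linear maps $(w,y)\mapsto(w,A_by)$, and gives $\bar u(y)/e(y)\to\bar a$ as $y\to0$. For these maps and fixed $r$, a top exit from $(0,y)$ has probability at least $c_re(y)$. Since $\bar u$ is superharmonic and positive away from zero, $\bar a>0$.

Now fix a small $\gamma>0$, put $r=\gamma/\sqrt\lambda$, and start from $\theta=(0,x)\in\Omega_r$. By (3.9),
$$
|u_\lambda(\theta)-\mathbb E_\theta u_\lambda(\theta_\tau)|+\lambda\,\mathbb E_\theta|w_\tau|\le C\gamma^{2-\alpha}\lambda^{\alpha/2}|x|^\alpha .
$$
At a side exit, (3.14) gives $u_\lambda(\theta_\tau)+\lambda^{\alpha/2}e(x_\tau)\le C\lambda|w_\tau|$. At a top exit, $u_\lambda(\theta_\tau)=(\bar a+o(1))\lambda^{\alpha/2}e(x_\tau)$, as first $\lambda\to\infty$ and then $\gamma\to0$. With (3.10), it follows that $\Psi_{w_*}(\lambda)/\lambda^{\alpha/2}\to\bar a/a(m)$.

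The last claim follows from Dini's argument, since $\Psi_w(\lambda)$ is continuous in $w$ and increasing in $\lambda$. ∎

We return to $\varepsilon>0$. By Lemma 3.2, there are $\delta_\varepsilon\to0$ such that $\mathbb P(\max_{n\le T/\varepsilon}S(\theta_n)>\delta_\varepsilon)\to0$ for every $T$. From now on, $\tau^*$ and $N_T$ are defined with $\delta_\varepsilon$ in place of $\delta_0$. Choose $r=r(\varepsilon)\to0$ so slowly that
$$
|x_0|\le r^6,\qquad r\ge1/\log(1/\sigma),\qquad \omega(C\sigma)\le r^{13}.
$$

**Definition 3.3.** Put $\tau_0^-=0$. The $j$-th *burst* starts at $\tau_j^+=\inf\{n\ge\tau_{j-1}^-:|x_n|\ge r\}$ and ends at $\tau_j^-=\inf\{n>\tau_j^+:|x_n|\le r^6\}$. Write $\theta^j=\theta_{\tau_j^+}$, and define
$$\ell_T^\varepsilon=\sum_{j:\,\tau_j^+<N_T}m(\theta^j).$$

Note that $|x(\theta^j)|\le Cr$. By Lemma 3.3, the jumps of $\ell^\varepsilon$ are at most $Cr^{1/2}$. We extend each $\mathcal J\varphi$ continuously from $\Gamma$ to $\mathbb R^d$, keeping its upper and lower bounds.

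**Lemma 3.7.** *We have $\mathbb E(\ell^\varepsilon_T)^2\le C_T$. The expected number of bursts that start before $N_T$ and outside a given neighbourhood of $\Gamma$ tends to zero. For $\varphi\in C^2$ and $N\le N_T$,*
$$
\varphi(w_N)-\varphi(w_0)=\varepsilon\sum_{n<N}v\cdot\nabla\varphi(w_n)+\sum_{\tau_j^+<N}m(\theta^j)\,\mathcal J\varphi(\pi\theta^j)+\mathcal M_N+B_N+R_N, \tag{3.15}
$$
*where $\mathcal M$ is a martingale, $|B_N|\le|u_\varphi(\theta_N)|$, and $\mathbb E\max_{N\le N_T}|R_N|\to0$.*

*Proof.* Let $f=|x|^2$ or $f=f_\varphi$, and put $u=Gf$. For $\tau_j^+\le n<\tau_j^-$, write
$$
f(\theta_n)=[u(\theta_n)-u(\theta_{n+1})]+[u(\theta_{n+1})-P^\varepsilon u(\theta_n)]+(P^\varepsilon u-Pu)(\theta_n).
$$
The first bracket telescopes, and the second is a martingale increment. The last term is at most $Cr^{13}\le Cr|x_n|^2$ in modulus.

At the end of a burst, $|u|\le Cr^3$, and at most $r^{-2}\sum_{n<N}|x_n|^2$ bursts start before $N$. Between bursts, $|f(\theta_n)|\le Cr^{2-p}|x_n|^p$. Hence
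$$
\sum_{n<N}f(\theta_n)=\sum_{\tau_j^+<N}u(\theta^j)+\mathcal M'_N+B_N+O\Big(r^{2-p}\sum_{n<N_T}|x_n|^p\Big), \tag{3.16}
$$
where $\mathcal M'$ is a martingale. Here $B_N=-u(\theta_N)$ if a burst is unfinished, and $B_N=0$ otherwise.

For $f=|x|^2$, (3.5) and (3.16) give $\mathbb E\ell_T^\varepsilon\le C_T$ from every initial point in $\mathcal K$. Expanding the square and using the strong Markov property at each $\tau_j^+$ gives the second-moment bound.

Next, at a point of $D\setminus\Gamma$, take $\chi$ and $\Phi$ from Lemma 2.3(a) with $s\in(\alpha,2)$. Sum (2.5) over the periods between bursts. Each period starts with $\Phi\le Cr^{6s}$, and $\Phi(\theta^j)\ge cr^s\chi^2(\theta^j)$. Thus
$$
r^s\,\mathbb E\sum_{\tau_j^+<N_T}\chi^2(\theta^j)\le C_T\big(r^{6s-2}+\sigma^{s-\alpha}+r^{s+2}\big)=o(r^s).
$$
Since $S(\theta^j)\le\delta_\varepsilon$ and $|x(\theta^j)|\le Cr$, a finite covering proves the second assertion.

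Finally, sum (3.1) with $\psi=\varphi\circ\pi$, and insert (3.7) and (3.16). The ratio $u_\varphi/m$ is bounded, and by Lemma 3.5 it is uniformly close to $\mathcal J\varphi\circ\pi$ near $\Gamma$. By the first two assertions, replacing $u_\varphi(\theta^j)$ by $m(\theta^j)\mathcal J\varphi(\pi\theta^j)$ causes a total error that vanishes in $L^1$. ∎

*Proof of Theorem 3.1.* Part (i) follows from Lemmas 3.5 and 3.6. Indeed, by Karamata's Tauberian theorem, a Laplace exponent asymptotic to a multiple of $\lambda^\beta$, with $0<\beta<1$, has a Lévy tail asymptotic to a multiple of $t^{-\beta}$ [21].

For (ii), we first show that the limits of $\ell^\varepsilon$ are continuous. Take $\varphi=\phi(\lambda S)$, where $\phi$ is smooth with bounded derivative, $0\le\phi\le2$, and $\phi=\exp$ on $(-\infty,0]$. Then $|u_\varphi|\le2$ and $\mathcal J\varphi(w)=-\Psi_w(\lambda)$ on $\Gamma$. For uniformly bounded stopping times $T'$, optional stopping in (3.15) gives
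$$
\min_{w\in\Gamma}\Psi_w(\lambda)\;\mathbb E[\ell^\varepsilon_{T'+t}-\ell^\varepsilon_{T'}]\le6+C\lambda t+o(1).
$$
With $\lambda=1/t$, Lemma 3.6 yields Aldous' tightness criterion [22, Theorem VI.4.5]. The jumps of $\ell^\varepsilon$ vanish, so all its limits are continuous.

Put $W_T^\varepsilon=w_{N_T}$ and $U_T^\varepsilon=\varepsilon N_T+\sum_{n<N_T}|x_n|^2$. By (2.1), (3.1) and (3.7), up to an error that vanishes locally uniformly in probability, $W^\varepsilon$ is a process whose increments are bounded by those of $CU^\varepsilon$. By (3.5) and Helly's theorem, $(W^\varepsilon,U^\varepsilon)$ is tight in $L^q_{\rm loc}$.

Along a subsequence, realize the convergence of $(W^\varepsilon,U^\varepsilon,\ell^\varepsilon)$ to some $(W,\bar U,\ell)$ almost surely, and take right-continuous versions. At each continuity point $T>0$ of $\bar U$, we have $W^\varepsilon_{T_\varepsilon}\to W_T$ whenever $T_\varepsilon\to T$. The remaining times are countable, so $d\ell$ does not charge them. Hence, for continuous $\psi$,
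$$
\int_0^T\psi(W^\varepsilon_{t-})\,d\ell^\varepsilon_t\longrightarrow\int_0^T\psi(W_t)\,d\ell_t .
$$

By (3.5) and Lemma 3.2, $x_{N_T}\to0$ in measure with respect to $dT\otimes\mathbb P$ on bounded intervals. So $\theta_{\lfloor\cdot/\varepsilon\rfloor}$ has the same limit $W$, this limit takes values in $D$, and $B_{N_T}$ vanishes for almost every $T$ along a further subsequence. By Lemma 3.7, $d\ell$ is carried by $\{W\in\Gamma\}$.

The second-moment bound on $\ell^\varepsilon$ gives uniform integrability. The martingale property in (3.15) therefore passes to the limit for almost all times, and extends to all times by right-continuity. Taking expectations in (3.15) and letting $T\downarrow0$ after the limit shows that $W$ starts from $W_0$. This proves (ii).

For (iii), the martingale property determines the semimartingale characteristics of $W$ [22, Theorem II.2.42]. There is no diffusion part, and the jumps have compensator $\mathbf n_{W_-}d\ell$. Since $\mathbf n_w$ has a bounded first moment, the canonical decomposition reduces to
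$$
W_T=W_0+\int_0^Tv(W_t)\,dt+\sum_{t\le T}(W_t-W_{t-}). \tag{3.17}
$$
Thus $S(W_T)$ has derivative $v\cdot\nabla S(W_T)$ for almost every $T$. When $W_T\in\Gamma$, the function $S(W)$ is maximal, so it cannot have a positive derivative. The time spent on $\Gamma$ is therefore zero.

Jumps start only from $\Gamma$, and almost surely none occurs at a given time, because $\ell$ is continuous. So $W$ follows the flow on $[0,T_1]$. If only finitely many jumps occurred in $(T_1,T_1+t)$, then $S(W)$ would become positive. A process that jumps, but never at a fixed time, is not deterministic.

For (iv), we have $v\cdot\nabla\mathsf t=-1$. By (3.17), $\mathsf t(W_T)+T-T_1$ is the sum of the jumps of $\mathsf t(W)$ up to $T$. This sum diverges as $T\to\infty$, which forces $\ell_\infty=\infty$.

A point process with compensator $\mathbf n_{w_*}\otimes d\ell$, where $\ell$ is continuous and unbounded, becomes Poisson in the time $\ell$ [23, Chapter 25]. This gives the first identity in (3.4). The subordinator $Y$ is strictly increasing by (i). Since $\mathsf t(W)\ge0$ and $\ell$ grows only where $\mathsf t(W)=0$, the second identity follows. Hence the law of $W$ is unique, and the whole family converges.

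Finally, the set $\{T:W_T=w_*\}$ is the range of $T_1+Y$. Near $w_*$ we have $\mathsf t\sim-S/(v\cdot\nabla S)$, so the Laplace exponent of $Y$ varies regularly with index $\alpha/2$. The range of such a subordinator has Hausdorff dimension $\alpha/2$ [21, Chapter 5]. ∎

**Remark 3.1.** By (3.5), the time average of $|x_n|^2$ up to $N_T$ is $O(\varepsilon)$ in mean. In case (iii), however, $x_n$ cannot vanish uniformly beyond $T_1$. If it did, (3.5) would give $\sum|x_n|^2\to0$, and $W$ would have no jumps. The loss therefore has spikes of order one.

## 4. Examples and applications

The first example is a product of two layers. Let $\theta=(z,x)\in\mathbb R^{d-1}\times\mathbb R$, $y=|z|^2$, $\eta=1$, and
$$
g_b=\tfrac12a_b\,y\,x^2,\qquad \mathbb P(a_b=1)=\tfrac45,\quad \mathbb P(a_b=\tfrac14)=\tfrac15 .
$$
Take $\alpha=1$ and $\xi=0$. Put $E=x^2+\frac14(y-\frac53)^2$ and $\mathcal K=\{E\le\frac19\}$, so that $1\le y\le\frac73$ on $\mathcal K$. Let $h$ be any smooth function with $z\cdot\nabla_zh<0$ and $\partial_xh\ne0$ on $M\cap\mathcal K$.

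With $q=a_bx^2$, a free step maps $(y,x)$ to $(y(1-q)^2,(1-a_by)x)$. Thus $\exp\Lambda_w(1)=\frac34y-\frac35$, and we take $S=y-\frac{32}{15}$. On $\mathcal K$,
$$
S\circ F_b-S\le-\tfrac14x^2,\qquad E\circ F_b-E\le yq\left[-\tfrac13+q\left(\tfrac32y-\tfrac56\right)\right]\le-\tfrac q{27}.
$$
The perturbed step also stays in $\mathcal K$ when $y\le\frac94$. Where $|x|$ is bounded below, the strict decrease of $E$ dominates. Where $|x|$ is small and $y\le\frac32$, the drift lowers $E$. The remaining points have a positive distance from $\partial\mathcal K$. This verifies (A3).

At the edge, the multipliers are $-\frac{17}{15}$ and $\frac7{15}$. Their moduli are multiplicatively independent, which gives (A4). The two affine maps have different fixed points, which gives (A5). Hence Theorem 3.1(i)–(iii) applies in every dimension, and (iv) applies for $d=2$ on the component $z>0$. The selected threshold differs from the three classical ones:

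| Criterion | Threshold for $y$ |
|---|---|
| Mean-square stability | $136/65\approx2.092$ |
| **Edge reached by SGD** | $32/15\approx2.133$ |
| Zero Lyapunov exponent | $\approx2.225$ |
| Full-batch stability | $40/17\approx2.353$ |

The second example shows that (A3) holds for large batches near any simple, transversal crossing on a curve of minimizers. Let $\dim M=1$, $\alpha=1$, $\xi=0$ and $g=\mathbb Eg_b$. Suppose that the normal eigenvalues of $\eta\nabla^2g(w_*)$ lie in $(0,2]$ and that $2$ is a simple eigenvalue. Denote this eigenvalue by $2+y(w)$ nearby, and assume $v\cdot\nabla y>0$ at $w_*$.

Split $x=(a,z)$ into the critical and the stable components. A quadratic change of $a$ removes the $a^2$ term from its full-batch update, because the multiplier is $-1$. Let $R$ be small, and suppose that $\|g_b-g\|_{C^3}\le R^2$. For $|y|+|x|=O(R)$, a free step satisfies
$$
\begin{aligned}
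y^+&=y-\beta a^2+O(|z||x|+R|x|^2),\\
a^+&=-(1+y)a+O(R|z|+R^2|x|),\\
|z^+|&\le\varrho|z|+O(R|x|),
\end{aligned}
$$
where $\beta=\frac12|\nabla_My(w_*)|^2>0$ and $\varrho<1$.

The function $E=(y+R)^2/\beta+a^2+|z|^2$ therefore changes by at most
$$
-2Ra^2-(1-\varrho^2)|z|^2+O(R|z||x|+R^2|x|^2)\le-R|x|^2 .
$$
As in the first example, $\mathcal K=\{E\le4R^2/\beta\}$ has the required invariance. For $L$ large and then $R$ small, $S=y+L|z|^2$ decreases by at least $c|x|^2$ at each free step.

All matrices $-A_b(w)$ preserve the cone $\{a\ge|z|\}$, on which $|x|\asymp a$. Taking expectations of this coordinate gives $\Lambda_w(1)=\log(1+y)$. So (A3) holds, and here the edge is the full-batch one. Under the non-degeneracy conditions (A4) and (A5), Theorem 3.1(iv) applies. The central flow comes to rest at $w_*$, whereas the SGD limit leaves $w_*$ and returns to it infinitely often.

## 5. Conclusions and future challenges

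For SGD with fixed learning rate and batch size near a manifold of minimizers, the role of the central flow is played by the jump equation (3.3). Its edge is set by the moment exponent $\Lambda_w(\alpha)$. The continuous constraint force of the full-batch theory is replaced by bursts with an $\alpha/2$-stable tail at small sizes.

Several questions remain. Uniqueness for (3.3) when $\dim M\ge2$ appears to require more than the continuity of $w\mapsto\mathbf n_w$ proved here. Without the monotonicity in (A3), a burst may land beyond the edge and trigger further bursts. The borderline $\alpha=2$ needs a separate analysis, because Lemma 3.1 then has no admissible exponent. Momentum and adaptive step sizes are also left open.
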